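\documentclass[envcountsame]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tim}{\mathbf{T}}
\renewcommand{\P}[1]{{\cal P}\left(#1\right)}

\title{On Stabilization in Herman's Algorithm: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Herman's algorithm uses random token passing to reduce the number of
tokens on a ring of $N$ processors to one. Kiefer, Murawski, Ouaknine,
Worrell, and Zhang proved that this takes expected time at most
$0.64N^2$, and only $O(N)$ if a fixed number of bits have been
corrupted.

We derive both results from one short argument. We run a legitimate
ring next to the faulty one, with the same random choices, and count
the bits in which the two differ. This count is a martingale, and its
variance shows that $m$ bit errors are repaired in expected time at
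most $2m(N-m)\le N^2/2$. The argument covers every passing probability
as well as the asynchronous protocol. We also give an elementary proof
of the bounds of Kiefer et al.\ for the configuration in which every
processor has a token.
\end{abstract}

\section{Introduction}

A distributed system is called self-stabilizing if it finds its own way
back to correct operation, whatever state a fault has left it in. The
notion is due to Dijkstra~\cite{D74}, whose example was a ring of
processors among which a single token should circulate.
Herman~\cite{Herman90} gave a randomized solution for rings of odd
size~$N$. In each round every token moves one place clockwise with
probability~$1/2$, and two tokens that meet destroy each other. Each
processor needs only one bit of memory. We are concerned with the
time~$\tim$ until one token remains.

Kiefer, Murawski, Ouaknine, Worrell, and Zhang~\cite{KMOWZ} studied
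$\E\tim$ for a general passing probability~$r$, and also for an
asynchronous protocol in which tokens move at rate~$\lambda$. Put
$D=r(1-r)$ in the first case and $D=\lambda$ in the second. Their main
results are the worst-case bound
\begin{equation}\label{eq:old}
 \E\tim\le\left(\frac{\pi^2}{8}-\frac{29}{27}\right)\frac{N^2}{D}
 \approx 0.1596\,\frac{N^2}{D}\,,
\end{equation}
and the bound $\E\tim=O(N)$ after a fixed number of bit errors. The
latter is proved for the synchronous protocol with $r$ between roughly
$0.12$ and $0.88$. The proof of~\eqref{eq:old} combines two earlier
analyses~\cite{McIverMorgan,Nakata05}. The proof of the linear bound
expresses $\E\tim$ as a signed sum over pairings of tokens, following
Balding~\cite{Balding88}, and then estimates multiple trigonometric
series.

We obtain both bounds from Proposition~\ref{prop:main}, which says that
\[
 \E\tim\le\frac{m(N-m)}{2D}
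\]
whenever the initial bits differ in $m$ places from those of some
one-token configuration. Its proof takes half a page and relies on no
earlier result. Theorem~\ref{thm:upper} deduces~\eqref{eq:old}, with
the smaller constant~$1/8$. Theorem~\ref{thm:restab} deduces the linear
bound, now for all~$r$, for both protocols, and with explicit
dependence on the number of errors. The third bound of~\cite{KMOWZ}
concerns the configuration with $N$ tokens. We reprove it as
Theorem~\ref{thm:full} by a separate calculation, which is in the
appendix.

\paragraph{Related Work.}
The closest precedent for our method is the work of Fribourg, Messika,
and Picaronny~\cite{Fribourg05}. The idea of coupling two executions of
Herman's algorithm and following the distance between them is theirs.
It gave them $\E\tim\le 2N^2$ for $r=1/2$, which is too weak
for~\eqref{eq:old}. We arrange the coupling so that it can be stopped
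at complete disagreement as well as at complete agreement, and we keep
the dependence on the initial distance.

Under our coupling the disagreeing bits evolve as a voter
model~\cite{Liggett}, and bounding the consensus time of a voter model
through the variance of its martingale is a standard technique;
see~\cite[Chapter~14]{AldousFill}. The borders of the disagreeing
region behave like an \emph{even} number of tokens, a case for which
Feng and Zhang~\cite{FengZhang15} obtained the bound $N^2/2$. Our
contribution is thus the observation that the odd case reduces to this
easier one.

Constants better than $1/8$ are known, including the optimal one. We
compare the proofs at the end of Section~\ref{sec:arbitrary}.

\section{Preliminaries}\label{sec:prelim}

Let $N\ge3$ be odd, and index the processors clockwise by~$\Z_N$. A
\emph{configuration} $x$ assigns a bit $x_i$ to each processor~$i$.
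Processor~$i$ \emph{has a token} if $x_i=x_{i-1}$. Going once around
the ring, the bit changes an even number of times, so the number of
tokens is odd. A configuration is \emph{legitimate} if this number is
one. Complementing all bits leaves the tokens where they are.

In the \emph{synchronous protocol} with parameter $0<r<1$, at every
step each token holder flips its bit with probability~$r$. In the
\emph{asynchronous protocol} with parameter $\lambda>0$, each token
holder flips its bit at rate~$\lambda$. All random choices are
independent. A flip hands the token to the next processor clockwise,
and a processor that would hold two tokens holds none. Hence the number
of tokens never grows, and a legitimate configuration stays legitimate.
We write $\tim$ for the first time at which the configuration is
legitimate, and we keep the notation $D=r(1-r)$, respectively
$D=\lambda$.

It is useful to describe the protocols without reference to tokens. We
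say that processor~$i$ \emph{fires} when it executes
\begin{equation}\label{eq:fire}
 x_i := 1-x_{i-1}\,.
\end{equation}
If $i$ has a token, this flips its bit. Otherwise it changes nothing.
We may therefore let \emph{every} processor fire, regardless of the
configuration. In the synchronous protocol it fires with
probability~$r$ at each step, reading the bit from before the step. In
the asynchronous protocol it fires at the times of a Poisson process of
rate~$\lambda$.

\section{Bounds on $\E\tim$ for Arbitrary Configurations}
\label{sec:arbitrary}

The following proposition bounds $\E\tim$ in terms of the distance from
any legitimate configuration.

\begin{proposition}\label{prop:main}
 Suppose that the initial configuration differs from some legitimate
 configuration in exactly $m$ bits. Then, in both protocols,
 \[
  \E\tim\le\frac{m(N-m)}{2D}\,.
 \]
\end{proposition}

\begin{proof}
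Run the protocol from the given configuration and from the legitimate
one, using the same firings. Call the current configurations $x$
and~$y$, and note that $y$ is legitimate at all times. Let $d_i=1$ if
$x_i\ne y_i$, and $d_i=0$ otherwise. By~\eqref{eq:fire}, a firing
of~$i$ has the effect
\[
 d_i := d_{i-1}\,.
\]
Put $H=\sum_i d_i$ and $V=H(N-H)\ge0$, so that $V_0=m(N-m)$. When $H$
changes by~$\Delta$, the change in $V$ is $(N-2H)\Delta-\Delta^2$.

Let $B$ be the number of processors~$i$ with $(d_{i-1},d_i)=(1,0)$. As
they lie on a ring, there are also $B$ processors with
$(d_{i-1},d_i)=(0,1)$. A firing of the first kind of processor
adds~$1$ to~$H$, a firing of the second kind subtracts~$1$, and other
firings do not affect~$H$. If $B=0$, then $d$ is constant, so $x$ is
$y$ or its complement and is therefore legitimate. Hence $B_t\ge1$
whenever $t<\tim$, and $\E B_t\ge\P{\tim>t}$.

In the synchronous protocol, given the current state, the next
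increment $\Delta$ of~$H$ is the difference of two independent binomial
variables with parameters $B$ and~$r$. It has mean~$0$ and variance
$2Br(1-r)=2DB$, so
\[
 \E V_{t+1}-\E V_t \;=\; -2D\,\E B_t \;\le\; -2D\,\P{\tim>t}\,.
\]
In the asynchronous protocol the jumps $\Delta=1$ and $\Delta=-1$ each
have rate $\lambda B=DB$, so the same holds with $\frac{d}{dt}\E V_t$
on the left. Summing or integrating over~$t$, and using $V\ge0$, we get
$2D\,\E\tim\le V_0$.
\qed
\end{proof}

Since $m(N-m)\le N^2/4$ for every~$m$, any choice of the legitimate
configuration gives the following theorem, which
implies~\eqref{eq:old}.

\begin{theorem}\label{thm:upper}
 In both protocols, every initial configuration satisfies
 \[
  \E\tim\le\frac{N^2}{8D}\,.
 \]
 In particular, $\E\tim\le 0.5N^2$ in the synchronous protocol with
 $r=1/2$.
\end{theorem}

For $r=1/2$, the bound $0.64N^2$ of~\cite{KMOWZ} improved on Nakata's
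$0.94N^2$~\cite{Nakata05}. Feng and Zhang lowered it to
$0.521N^2$~\cite{FengZhang13} and then to
$0.167N^2$~\cite{FengZhang15}, and Haslegrave~\cite{Haslegrave14}
reached $0.156N^2$. The optimal bound $4N^2/27$, conjectured by McIver
and Morgan~\cite{McIverMorgan}, was proved by Bruna et
al.~\cite{Bruna16} and independently by Cs\'oka, M\'esz\'aros, and
Pongr\'acz~\cite{CMP}.

The shortest earlier routes to~\eqref{eq:old} that we know use a
potential function on token positions. This is either a cubic
polynomial in the gaps between tokens~\cite{FengZhang15,Haslegrave14},
or the squared modulus of an alternating sum of complex
exponentials~\cite{CMP}. In either case one must show that the
potential survives annihilations, compute its drift, and bound it over
all configurations. In the proof above annihilations need no separate
treatment, the drift is the variance of a binomial variable, and the
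global bound is $m(N-m)\le N^2/4$. The price is a constant that is not
optimal.

\section{The Full Configuration}\label{sec:full}

In the \emph{full configuration} all bits are equal, so every processor
has a token. For $r=1/2$, one synchronous step from it makes the bits
independent and uniform, so it also describes a randomly initialized
ring.

\begin{theorem}[cf.~\cite{KMOWZ}]\label{thm:full}
 Fix either protocol and its parameter. For all sufficiently large
 odd~$N$, the full configuration satisfies
 \[
  \E\tim\le0.0285\,N^2/D \qquad\text{and}\qquad
  \P{\tim\ge0.02\,N^2/D}<0.5\,.
 \]
\end{theorem}

The proof in~\cite{KMOWZ} passes to Brownian motion and quotes a
formula of Balding~\cite{Balding88} for the expected number of
particles. In the appendix we compute the expected number of tokens
exactly, on the ring itself, from rule~\eqref{eq:fire}.

\section{Restabilization}\label{sec:restab}

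Suppose now that a legitimate ring suffers at most $m$ bit errors.
Proposition~\ref{prop:main} applies to this situation directly. The
linear bound of~\cite{KMOWZ} is stated for a class described in terms
of tokens, and we cover that class too. A \emph{flip-$m$ configuration}
is one whose tokens, with one exception, can be grouped into at most
$m$ pairs, the two tokens of each pair being at distance at most~$m$.

\begin{theorem}\label{thm:restab}
 Consider either protocol, with any value of its parameter. After at
 most $m$ bit errors we have $\E\tim\le mN/(2D)$. For every flip-$m$
 configuration we have $\E\tim\le m^2N/(2D)$. In both cases
 $\E\tim=O(N)$ for fixed~$m$.
\end{theorem}

\begin{proof}
The first bound is immediate from Proposition~\ref{prop:main}. For the
second, take a pair of tokens at $i$ and $i+k$, where $k\le m$.
Flipping the bits $x_i,\ldots,x_{i+k-1}$ removes these two tokens and
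affects no others. Doing this for every pair yields a legitimate
configuration after at most $m^2$ flips, so the first bound applies
with $m^2$ in place of~$m$.
\qed
\end{proof}

The order $mN$ cannot be improved. For $r=1/2$, three tokens with gaps
$a,b,c$ have $\E\tim=4abc/N$~\cite{McIverMorgan}. If $m\le N/2$ is odd,
then flipping the $m$ consecutive bits opposite the token of a
legitimate ring produces the gaps $m$, $(N-m)/2$, $(N-m)/2$. In this
case $\E\tim=m(N-m)^2/N\ge mN/4$, while our upper bound is $2mN$.

\section{Conclusions and Future Work}

We have shown that the quadratic worst-case bound and the linear
restabilization bound for Herman's algorithm are two cases of one
inequality, proved by comparing the faulty ring with a legitimate one.
The inequality also addresses a question raised in~\cite{KMOWZ} about
numbers of errors that grow with~$N$. For instance, $O(\log N)$ errors
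are repaired in expected time $O(N\log N)$.

Our argument waits until the surviving token coincides with the token
of the reference ring, which may be long after stabilization. It would
be interesting to know whether a coupling that avoids this delay can
give the optimal bound $N^2/(27D)$ equally briefly.

\appendix

\section{Proof of Theorem~\ref{thm:full}}

We first compute the expected number of tokens by following the parity
of their number in an arc. This is a standard device for annihilating
random walks, and a form of their duality with the voter model. Let
$n=(N-1)/2$ and $\gamma_j=4D\sin^2(\pi j/N)$. Put
$h_j(t)=(1-\gamma_j)^t$ for the synchronous protocol and
$h_j(t)=e^{-\gamma_jt}$ for the asynchronous one. In the synchronous
case $4D\le1$, so in both cases $h_j(t)\le e^{-\gamma_jt}$.

\begin{lemma}\label{lem:count}
 Starting from the full configuration, the number $M_t$ of tokens at
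 time~$t$ satisfies $\E M_t=1+2\sum_{j=1}^{n}h_j(t)$.
\end{lemma}

\begin{proof}
For $0\le k\le N$, let $u_t(k)$ be the probability that an arc of $k$
consecutive processors holds an odd number of tokens at time~$t$. By
symmetry this does not depend on the position of the arc. We have
\begin{equation}\label{eq:boundary}
 u_t(0)=0,\qquad u_t(N)=1,\qquad u_0(k)=k\bmod 2\,.
\end{equation}
The arc $a+1,\ldots,b$ holds $p(a,b):=b-a+x_a+x_b$ tokens modulo~$2$.
Let $0<k=b-a<N$, so that $a$ and $b$ are distinct processors.
By~\eqref{eq:fire}, the new value of $p(a,b)$ is, modulo~$2$, the old
value of $p(a,b-1)$ if only $b$ fires, of $p(a-1,b)$ if only $a$ fires,
and of $p(a-1,b-1)$ if both fire. The firings are independent of the
configuration. In the synchronous protocol it follows that
\begin{equation}\label{eq:heat}
 u_{t+1}(k)-u_t(k)=D\bigl(u_t(k-1)-2u_t(k)+u_t(k+1)\bigr)\,,
\end{equation}
and in the asynchronous protocol the same holds with
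$\frac{d}{dt}u_t(k)$ on the left. Equations \eqref{eq:boundary}
and~\eqref{eq:heat} determine~$u$.

Let $\theta_j=2\pi j/N$ and
$c_k(\theta)=\sum_{\ell=0}^{k-1}e^{\mathrm{i}(k-1-2\ell)\theta}$. Thus
$c_k(0)=k$, and $c_k(\theta)=\sin(k\theta)/\sin\theta$ when
$\sin\theta\ne0$. We claim that
\[
 u_t(k)=\frac1N\sum_{j=-n}^{n}h_j(t)\,c_k(\theta_j)\,.
\]
Each summand satisfies~\eqref{eq:heat}, because
$c_{k-1}-2c_k+c_{k+1}=-4\sin^2(\theta/2)\,c_k$. The values at $k=0$ and
$k=N$ are correct, because $c_0=0$ and $c_N(\theta_j)=0$ for
$0<|j|\le n$. At $t=0$ the right-hand side counts the $\ell$ for which
$N$ divides $k-1-2\ell$. As $|k-1-2\ell|<N$, there is one such $\ell$
if $k$ is odd and none if $k$ is even. This proves the claim, and the
lemma follows from $\E M_t=Nu_t(1)$ and $c_1=1$.
\qed
\end{proof}

The remaining estimate follows~\cite{KMOWZ}.

\begin{proof}[of Theorem~\ref{thm:full}]
Since $M_t\ge3$ for $t<\tim$, and $M_t\ge1$ always,
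Lemma~\ref{lem:count} gives $\P{\tim>t}\le\sum_{j=1}^n e^{-\gamma_jt}$
for integers $t\ge0$. Hence, for all real $t\ge1$,
\begin{equation}\label{eq:tail}
 \P{\tim\ge t}\le\P{\tim>\lceil t\rceil-1}
 \le\sum_{j=1}^n e^{-\gamma_j(t-1)}\,.
\end{equation}
Using the bound $1$ up to time $1+s$ and~\eqref{eq:tail} afterwards, we
get for all $s\ge0$
\[
 \E\tim\le1+s+\sum_{j=1}^n\frac{e^{-\gamma_js}}{\gamma_j}\,.
\]
Take $s=0.01N^2/D$ here, and $t=0.02N^2/D$ in~\eqref{eq:tail}. The
number $N^2\gamma_j/D=4N^2\sin^2(\pi j/N)$ is at least $16j^2$ for
$1\le j\le n$, and it tends to $4\pi^2j^2$ as $N\to\infty$. With
$q=e^{-\pi^2/25}<0.674$, dominated convergence yields
\begin{align*}
 \limsup_{N\to\infty}\frac{D\,\E\tim}{N^2}
  &\le0.01+\frac1{4\pi^2}\sum_{j\ge1}\frac{q^{j^2}}{j^2}
   <0.01+\frac{0.73}{4\pi^2}<0.0285\,,\\
 \limsup_{N\to\infty}\P{\tim\ge0.02\,N^2/D}
  &\le\sum_{j\ge1}q^{2j^2}<0.498\,.
\end{align*}
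Both assertions of the theorem follow.
\qed
\end{proof}

\end{document}
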